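\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{asss}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\di}{\mathrm d}
\newcommand{\trn}{\dagger}
\newcommand{\call}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Distant players in closed-loop network games]{On the influence of distant players in strongly coupled\\ closed-loop linear-quadratic network games}
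\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed-loop Nash equilibria of linear-quadratic stochastic differential games on networks, with no restriction on the horizon or on the size of the costs. In a coordination game, each player wishes to end up close to some weighted averages of its neighbours. We solve the Nash system of such games on every finite or countable network, and show that any change made at distance $r$ from a player has an effect which is exponentially small in $r$. When the weights sum to less than one, the estimate is uniform in the horizon and its rate is optimal. This solves the model of Lacker and Soret on arbitrary graphs and identifies its limit along locally convergent sequences. Running costs are treated on transitive graphs. For arbitrary convex costs on an arbitrary network of $N$ players, we prove that distant players act only through $\eps N$ aggregate statistics. Aggregates cannot be dispensed with: on lattices, one emerges at a critical horizon when the coupling lies between $1$ and the inverse of P\'olya's return probability, and none does when the coupling is larger.
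\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite or countable set of players, whose real-valued states obey
\begin{equation}\label{eq_state}
\di X^i_t=\alpha^i_t\,\di t+\sigma^i\,\di B^i_t \quad\text{in } [0,T],\qquad i\in V,
\end{equation}
for independent Brownian motions $B^i$ and constants $\sigma^i\geq0$. Player $i$ minimises
\begin{equation}\label{eq_cost}
J^i(\alpha)=\frac12\,\E\biggl[\int_0^T\bigl(|\alpha^i_t|^2+X_t^\trn F^iX_t\bigr)\,\di t+X_T^\trn G^iX_T\biggr].
\end{equation}
The matrices $F^i$ and $G^i$ are symmetric and positive semidefinite. They only involve the coordinates in $\{i\}\cup\call N_i$, where $\call N_i\subset V\setminus\{i\}$ is the set of neighbours of $i$ in a possibly directed graph $\Gamma$.

Strategies are \emph{closed-loop}, that is, feedbacks of the states of all players. For value functions with Hessians $P^i(T-t)$, the Nash system becomes the following \emph{Riccati system} in the time-to-go $\tau=T-t$:
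\begin{equation}\label{eq_ric}
\begin{dcases}
\dot P^i=F^i-A^\trn P^i-P^iA+P^ie_ie_i^\trn P^i\\
P^i(0)=G^i
\end{dcases}
\qquad i\in V,\qquad\text{where } A_{ij}\defeq P^i_{ij}.
\end{equation}
The equilibrium controls are $\alpha_t=-A(T-t)X_t$. If $\Psi$ solves $\partial_t\Psi(t,s)=-A(T-t)\Psi(t,s)$ with $\Psi(s,s)=I$, and $\sigma=\operatorname{diag}(\sigma^i)$, then
\begin{equation}\label{eq_duh}
X_t=\Psi(t,0)X_0+\int_0^t\Psi(t,s)\sigma\,\di B_s.
\end{equation}
Thus $A_{ij}$ and $\Psi_{ij}$ measure the influence of player $j$ on the action and on the state of player $i$. We ask whether this influence fades with the graph distance, uniformly in the size of the network. On sparse graphs, where mean field theory does not apply, such a property is what allows one to truncate a large game or to replace it with a game on a limit graph.

For \emph{open-loop} and distributed strategies, Cirant and Redaelli \cite{CR26} proved this ``unimportance of distant players'' for nonlinear costs and on every horizon, under a smallness condition on the interactions. Neuman and Tuschmann \cite{NT} obtained correlation decay and local convergence for a broad class of games under a contraction condition.

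The closed-loop problem is harder, because each player anticipates the reactions of all the others and system \eqref{eq_ric} is fully nonlocal. Estimates independent of the number of players are known for short horizons or small data \cite{CR24,HLZ,R24}, and for weak interactions of mean field type \cite{CJR,R26}. The results we know outside these regimes rely on symmetry. In \cite{CR24}, long horizons are reached for shift-invariant games on the infinite \emph{directed} chain; see also \cite{FFI} for related chain models. Lacker and Soret \cite{LS} solved a game with terminal costs on finite \emph{vertex-transitive} graphs and proved decay of correlations, and their solution was extended in \cite{HLZ}, again on transitive graphs. This excludes sparse random graphs, and also the truncated games of \cite{CR26}. The intrinsic identification of the sparse limit is left open in \cite{LS}.

Our two main results need neither smallness nor symmetry. The first one, Theorem~\ref{thm_coord}, concerns coordination games with terminal costs. It reduces \eqref{eq_ric} on any network to a few scalar equations per player, and it gives the closed-loop counterpart of the main estimate of \cite{CR26} in the optimal range of couplings. As a consequence, the game of \cite{LS} is solved on all graphs, and its large population limit is the equilibrium of the game on the local limit graph (Corollary~\ref{cor_loc}). A companion result, Theorem~\ref{thm_run}, allows running costs on transitive graphs and covers the undirected chain on long horizons.

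The second one, Theorem~\ref{thm_agg}, assumes nothing on the costs beyond convexity. It says that the equilibrium is local up to a correction of small relative rank. Theorem~\ref{thm_lat} shows that such a correction does occur. In dimension $d\geq3$, a nearest-neighbour game can undergo a phase transition after which a positive fraction of \emph{all} players has an influence of order one on each given player.

Some ingredients come from earlier work. The form $\Psi(t,s)=K(T-t)K(T-s)^{-1}$, with a local matrix $K$, generalises the formula of \cite{LS}, where $K$ depends on a single scalar function. Here $K$ has one unknown for each goal of each player, and the new point is that these unknowns obey a maximum principle in time. Deducing off-diagonal decay from polynomial approximation is the method of \cite{DMS,BG}. Counting small eigenvalues through a lower bound on a determinant is an idea we take from L\"uck \cite{Luck}. The transition on lattices is analogous to the condensation in the spherical model \cite{BK}.

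We do not treat non-quadratic costs. For running costs on non-transitive graphs we only obtain Theorem~\ref{thm_agg}.

\section{Set-up and main results}

We write $d_\Gamma(i,j)$ for the least length $n$ of a path $i=i_0,\dots,i_n=j$ with $i_{k+1}\in\call N_{i_k}$. The initial state is independent of the Brownian motions, and
\begin{equation}\label{eq_M}
\norm{X_0^i}_{L^2}+\sigma^i\leq M\qquad\forall\, i\in V.
\end{equation}
Matrices indexed by $V$ are measured by $\norm{A}_\infty\defeq\sup_i\sum_j|A_{ij}|$.

By a \emph{solution} to \eqref{eq_ric} we mean a $C^1$ curve of families of symmetric matrices, for the norm $\sup_i\sum_{j,k}|P^i_{jk}|$. The right-hand side is a continuous polynomial for this norm, so there is at most one solution.

A solution gives a Nash equilibrium even when $V$ is infinite. Indeed, let player $i$ use any square-integrable progressively measurable control, while the others keep their feedbacks. The state equation is linear with a bounded matrix, so it has a unique solution with uniformly bounded second moments. It\^o's formula applies term by term to $X^\trn P^iX$, and shows that $J^i$ is a constant plus $\frac12\E\int_0^T|\alpha^i_t+(A(T-t)X_t)^i|^2\,\di t$. ``The equilibrium'' will always mean this one; we make no claim on equilibria in nonlinear feedbacks.

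\subsection{Unimportance of distant players in coordination games}

\begin{asss}\label{ass}
There are $\mu\in(0,1]$ and $\bar c>0$ such that, for each $i\in V$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $F^i=0$ and $G^i=\sum_{a\in\call A_i}c_a\ell_a\ell_a^\trn$, where $\call A_i$ is a finite set of \emph{goals}, $c_a>0$ and $\sum_{a\in\call A_i}c_a\leq\bar c$;
\item $\ell_a=e_i-w_a$ for $a\in\call A_i$, where $w_a$ is supported in $\call N_i$ and $\sum_j|w_a^j|\leq\mu$.
\end{enumerate}
\end{asss}

The weights $w_a^j$ may have either sign, the degrees may be unbounded, and $\bar c$ is arbitrary. Typical terminal costs are $|x^i-\sum_jw^{ij}x^j|^2$ and $\sum_jc_{ij}|x^i-\mu x^j|^2$. We call player $i$ \emph{frozen} if $\call A_i=\emptyset$ and $\sigma^i=0$. Estimates that are uniform in $T$ will hold under the further condition
\begin{equation}\label{eq_U}\tag{U}
\mu<1,\qquad\text{and}\qquad \sum_{a\in\call A_i}c_a\geq\underline c>0\quad\text{for every player $i$ which is not frozen.}
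\end{equation}

For vectors and matrices indexed by $\call A_i$, we set
\[
\langle y,y'\rangle\defeq\sum_{a\in\call A_i}c_ay_ay'_a,\qquad (\Omega y)_a\defeq\sum_{b\in\call A_i}\Omega_{ab}c_by_b,
\]
and $|\cdot|$ denotes the largest modulus of an entry. Given a bounded family of numbers $f_a$, one for each goal of each player, let
\begin{equation}\label{eq_K}
K\defeq I+\sum_{i\in V}\sum_{a\in\call A_i}c_af_a\,e_i\ell_a^\trn,\qquad \Phi\defeq K^{-1},\qquad \rho_a\defeq\ell_a\cdot\Phi e_i\quad(a\in\call A_i).
\end{equation}
The Riccati system will be replaced with the following equations, in which $a,b$ are goals of the same player:
\begin{equation}\label{eq_red}
\dot f_a=\theta_a,\qquad \dot\Omega_{ab}=\theta_a\theta_b,\qquad \theta\defeq\rho+\Omega\rho,\qquad f(0)=0,\quad\Omega(0)=0.
\end{equation}

\begin{thm}\label{thm_coord}
Under Assumptions~\ref{ass}, systems \eqref{eq_red} and \eqref{eq_ric} have unique solutions on $[0,\infty)$. On any horizon, the equilibrium satisfies
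\begin{equation}\label{eq_conj}
\alpha^i_t=-\sum_{a\in\call A_i}c_a\theta_a(T-t)\,\E[\ell_a\cdot X_T\mid X_t],\qquad 1-\mu^2\leq\theta_a\leq1+\mu^2.
\end{equation}
Let $\gamma\defeq\mu\frac{2\bar cT}{1+2\bar cT}$ and $\eta\in(\gamma,1)$. The following hold for all $o\in V$ and $r\geq1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $0\leq s\leq t\leq T$,
\[
\sum_{j:\,d_\Gamma(o,j)\geq r}\bigl(|A_{oj}(T-t)|+|\Psi_{oj}(t,s)|\bigr)\leq C\eta^r.
\]
\item Let $(\hat X,\hat\alpha)$ be the equilibrium of a second game on $V$, driven by the same Brownian motions and satisfying Assumptions~\ref{ass} and \eqref{eq_M}. Suppose that all players $i$ with $d_\Gamma(o,i)<r$ have the same $(c_a,w_a)_{a\in\call A_i}$, $\sigma^i$ and $X^i_0$ in both games. Then
\begin{equation}\label{eq_main}
\sup_{t\in[0,T]}\Bigl(\norm{X^o_t-\hat X^o_t}_{L^2}+\norm{\alpha^o_t-\hat\alpha^o_t}_{L^2}\Bigr)\leq CM\eta^r.
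\end{equation}
\end{enumerate}
The constant $C$ depends only on $\mu,\bar c,\eta,T$. If the games satisfy \eqref{eq_U} and $\eta>\mu$, then it depends only on $\mu,\underline c,\bar c,\eta$.
\end{thm}

The open-loop equilibrium is given by \eqref{eq_conj} with $\theta\equiv1$. Hence all the strategic effects that travel through the network amount to a bounded reweighting of each player's own goals. Example~\ref{ex_path} shows that the condition $\mu\leq1$ cannot be relaxed, and that no rate $\eta<\mu$ holds uniformly in $T$.

\begin{remark}
In the reduced game of \cite{CR26}, the players at distance $r$ or more are replaced with arbitrary processes $Z^j$, and the costs are averaged over them. For quadratic costs this is the same as freezing player $j$ at $\E Z^j_T$. So \eqref{eq_main} contains the closed-loop version of that reduction.
\end{remark}

We now turn to the large population limit. Let $\Gamma$ be undirected and locally finite, and let
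\begin{equation}\label{eq_LS}
\ell_i\defeq e_i-\frac{\mu}{\#\call N_i}\sum_{j\in\call N_i}e_j,
\end{equation}
with $\ell_i=e_i$ if $i$ is isolated. The game of \cite{LS} has $F^i=0$, $G^i=c\,\ell_i\ell_i^\trn$, $\mu=1$ and a common volatility. We start it from $X_0=0$ and call $X^{\Gamma}$ its equilibrium. By \eqref{eq_red}, it is determined by one function per player:
\[
\dot f_i=\Bigl(1+c\int_0^\tau\dot f_i^2\Bigr)\Bigl[\call L\bigl(I+c\operatorname{diag}(f)\call L\bigr)^{-1}\Bigr]_{ii},
\]
where $\call L$ has rows $\ell_i^\trn$. On transitive graphs this is equivalent to the scalar equation of \cite{LS}.

Recall that finite graphs $\Gamma_n$ converge in the \emph{local weak sense} to a random rooted locally finite graph $(\Gamma,o)$ if, for each $r$, the ball of radius $r$ around a uniformly chosen vertex converges in law to that around $o$; see, for instance, \cite{LRW}.

\begin{cor}\label{cor_loc}
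Let $c,T>0$ and $\mu\leq1$. Suppose that $\#\Gamma_n\to\infty$ and that $\Gamma_n$ converges to $(\Gamma,o)$ in the local weak sense. Then
\[
\frac1{\#\Gamma_n}\sum_{i\in\Gamma_n}\delta_{X^{\Gamma_n,i}}\longrightarrow\operatorname{Law}(X^{\Gamma,o})
\]
weakly on $C([0,T])$, in probability. The law on the right-hand side is also averaged over $(\Gamma,o)$.
\end{cor}

\begin{proof}
For a vertex $i$ of any graph, let $X^{i,r}$ be its equilibrium path in the game played on the ball of radius $r$ around $i$. By the bound on the controls in \eqref{eq_main}, $\E\sup_t|X^i_t-X^{i,r}_t|\leq C\eta^r$, uniformly over graphs. So it suffices to prove the claim for the paths $X^{i,r}$, with $r$ fixed.

Let $\psi$ be bounded and Lipschitz on $C([0,T])$. Since $\E\psi(X^{i,r})$ is a bounded function of the rooted ball, its average over $i\in\Gamma_n$ converges to $\E\psi(X^{o,r})$. Moreover, $X^{i,r}$ and $X^{j,r}$ are independent if $d_{\Gamma_n}(i,j)>2r$. The proportion of the remaining pairs vanishes, because the sizes of the balls of radius $2r$ are tight. Hence the variance of the average of $\psi(X^{i,r})$ tends to $0$.
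\end{proof}

For example, the limit of the game on sparse Erd\H os--R\'enyi graphs is the game on the Poisson Galton--Watson tree.

\subsection{Running costs on transitive graphs}

With running costs, as in the systemic risk model of \cite{CFS}, the reduction \eqref{eq_red} is not available. On transitive graphs a different maximum principle takes its place.

\begin{thm}\label{thm_run}
Let $\Gamma$ be a finite undirected vertex-transitive graph without isolated vertices. Let $F^i=q\,\ell_i\ell_i^\trn$ and $G^i=c\,\ell_i\ell_i^\trn$, with $\ell_i$ as in \eqref{eq_LS}, $q>0$, $c\geq0$ and $\mu\in(0,1)$. Then \eqref{eq_ric} has a solution on $[0,\infty)$, and there are $C>0$ and $\eta<1$, depending only on $\mu,q,c$, such that
\[
\sum_{j:\,d_\Gamma(o,j)\geq r}\bigl(|A_{oj}(T-t)|^2+|\Psi_{oj}(t,s)|^2\bigr)\leq C\eta^{2r}
\]
for all $o\in V$, $r\geq1$ and $0\leq s\leq t\leq T$. The same holds for $\mu=1$, with $C$ and $\eta$ depending also on $T$.
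\end{thm}

\subsection{Distant players in general convex games}

We now drop all structure on the costs and on the graph. Let $\bar d_\Gamma$ be the distance obtained by forgetting the orientation of the edges, and let $|\cdot|_2$ be the Euclidean norm.

\begin{thm}\label{thm_agg}
Let $\#V=N<\infty$. Suppose that $\sum_iF^i\leq\Lambda I$ and $\sum_iG^i\leq\Lambda I$, and let $P$ solve \eqref{eq_ric} on $[0,T]$. Given $\eps\in(0,1)$, set
\[
L\defeq1+\Lambda T(1+T),\qquad\delta\defeq L^{-1}e^{-L/\eps}.
\]
There exist a subspace $\call E\subset\R^V$ of codimension at most $\eps N$, and matrices $\Psi^{(r)}(t)$ with $\Psi^{(r)}_{ij}(t)=0$ for $\bar d_\Gamma(i,j)>2r$, such that
\begin{equation}\label{eq_agg}
\sup_{t\in[0,T]}\bigl|\Psi(t,0)x-\Psi^{(r)}(t)x\bigr|_2\leq\delta^{-1/2}(1-\delta)^r|x|_2\qquad\forall\,x\in\call E,\ r\geq0.
\end{equation}
\end{thm}

Decomposing an arbitrary $x$ along $\call E$ and $\call E^\perp$, we see that the expected trajectories are the sum of three terms. The first is local, the second is exponentially small, and the third depends on $x$ only through $\eps N$ linear statistics, which are the same for all $t$ and $r$. In particular, a perturbation of the initial states which preserves these statistics is hardly felt far from its support. For bounded costs on graphs of bounded degree, $\Lambda$ and $\delta$ do not depend on $N$.

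\begin{remark}
Assuming that a solution exists is no restriction. For $\eps<1/N$, the proof bounds the equilibrium controls, hence the matrices $P^i$ by \eqref{eq_int}, and this excludes blow-up. We note this only for completeness: the contribution of Theorem~\ref{thm_agg} is the uniformity in $N$.
\end{remark}

\section{Examples}

The first two examples concern chains. We then describe what happens on lattices beyond the threshold $\mu=1$.

\begin{example}\label{ex_path}
Let $V=\{0,\dots,r\}$, with player $r$ frozen. Give each player $i<r$ the single goal $e_i-\mu e_{i+1}$, with weight $c$ and any $\mu>0$. The matrix $K$ is triangular, so $\rho_i=(1+cf_i)^{-1}$, and \eqref{eq_red} is solved by $f=\Omega=\tau$. By Lemma~\ref{lem_red},
\[
\Psi_{0r}(T,0)=\Bigl(\frac{\mu cT}{1+cT}\Bigr)^r.
\]
This tends to $\mu^r$ as $T\to\infty$. If $\mu>1$ and $T$ is large, it grows exponentially with $r$.
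\end{example}

\begin{example}
On a cycle, let $G^i=0$ and $x^\trn F^ix=\frac q2\sum_{j=i\pm1}|x^i-\mu x^j|^2$. This is the quadratic case of the chain example in \cite{CR26}. We have
\[
F^i=q\,\ell_i\ell_i^\trn+\tfrac14q\mu^2(e_{i+1}-e_{i-1})(e_{i+1}-e_{i-1})^\trn .
\]
Let $P$ and $A$ be given by Theorem~\ref{thm_run} with $c=0$. Let $R^i$ solve $\dot R^i=F^i-q\ell_i\ell_i^\trn-A^\trn R^i-R^iA$ with $R^i(0)=0$. Since $A$ commutes with the reflection about $i$, the range of $R^i$ consists of odd vectors, and so $R^ie_i=0$. Therefore $P^i+R^i$ solves \eqref{eq_ric} with the same $A$. The influence of distant players thus decays exponentially in closed loop, uniformly in the horizon, for all $\mu<1$ and $q>0$.
\end{example}

Let now $\Gamma$ be the torus $(\Z/n\Z)^d$, with $n\geq3$ and $N=n^d$. Take $F^i=0$ and $G^i=\ell_i\ell_i^\trn$, with $\ell_i$ as in \eqref{eq_LS} but $\mu>1$. Each player wishes to overshoot the average of its neighbours. The open-loop equilibrium is governed by $(I+T\call L)^{-1}$, and it breaks down at $T=1/(\mu-1)$ in every dimension. In closed loop, the outcome depends on the probability $\mathfrak p_d$ that the simple random walk on $\Z^d$ returns to the origin. Recall that $\mathfrak p_1=\mathfrak p_2=1$, $\mathfrak p_3\approx0.34$, and $\mathfrak p_d\to0$ as $d\to\infty$.

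\begin{thm}\label{thm_lat}
In this setting \eqref{eq_ric} has a solution on $[0,\infty)$, and $0\leq\Psi_{ij}(T,0)\leq1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\mu>1/\mathfrak p_d$, there is $\eta<1$, depending only on $\mu$ and $d$, such that for all $n$, $T$ and $r$
\begin{equation}\label{eq_latdec}
\sum_{j:\,d_\Gamma(0,j)\geq r}\Psi_{0j}(T,0)\leq\frac{\eta^r}{1-\eta}.
\end{equation}
\item If $1<\mu<1/\mathfrak p_d$, there is a critical horizon $T_c\in(0,\infty)$. For $T<T_c$, estimate \eqref{eq_latdec} holds for all $n$ and $r$, with $\eta<1$ depending also on $T$. For $T>T_c$,
\[
\lim_{n\to\infty}\frac1N\sum_j\Psi_{0j}(T,0)=b_*\defeq\frac{1-\mu\mathfrak p_d}{\mu(1-\mathfrak p_d)}>0 .
\]
In particular, for large $n$, at least $b_*N/3$ players $j$ have $\Psi_{0j}(T,0)\geq b_*/3$.
\end{enumerate}
\end{thm}

The aggregate that emerges in case (b) is the sum of all the states, although the cost of each player involves only $2d$ others.

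\section{Proofs of the main results}

The proofs of Theorems~\ref{thm_coord} and~\ref{thm_lat} use the lemmas on system \eqref{eq_red} given in Section~\ref{sec_lem}. The other two proofs are independent of them.

\begin{proof}[Proof of Theorem~\ref{thm_coord}]
Lemmas~\ref{lem_red} and~\ref{lem_max} give existence and \eqref{eq_conj}, since $\E[X_T\mid X_t]=\Phi(T-t)X_t$. We use the quantities $D,\Pi,h,\kappa,\varphi,m,\xi,\Xi$ of Section~\ref{sec_lem}, with hats for the second game. Constants $C$ have the dependence stated in the theorem.

Let $V_r\defeq\{i:d_\Gamma(o,i)<r\}$ and $\omega_i\defeq\eta^{(r-d_\Gamma(o,i))_+}\in[\eta^r,1]$. We have $\omega_j\leq\omega_i/\eta$ for $j\in\call N_i$, and $\norm\Pi_\infty\leq\gamma$ on $[0,T]$. Taking the supremum of $z_i/\omega_i$, we see that for bounded $z\geq0$
\begin{equation}\label{eq_mp}
z_i\leq\sum_j|\Pi_{ij}|z_j+b\,\omega_i\quad\forall\, i\qquad\implies\qquad z_i\leq\frac{b\,\omega_i}{1-\gamma/\eta}\quad\forall\, i.
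\end{equation}

\emph{Step 1: the coefficients are local.} Let
\[
\Delta(\tau)\defeq1+\sup_{i\in V_r}\omega_i^{-1}\bigl(|m-\hat m|+|\Xi-\hat\Xi|\bigr),
\]
where the norms are taken over the goals of player $i$. For $i\in V_r$, the bounds \eqref{eq_bounds} give $D_i^{-1}\sum_{a\in\call A_i}c_a|f_a-\hat f_a|\leq C\Delta\omega_i$. Therefore
\begin{equation}\label{eq_dPi}
\frac{|D_i-\hat D_i|}{D_i}\leq C\Delta\omega_i\quad(i\in V_r),\qquad\sum_j|\Pi_{ij}-\hat\Pi_{ij}|\leq C\Delta\omega_i\quad(i\in V).
\end{equation}
The second bound is trivial outside $V_r$, where $\omega_i=1$.

Fix $i\in V_r$ with $\call A_i\neq\emptyset$. The vector $h-\hat h$ vanishes at $i$, and elsewhere it equals $\Pi(h-\hat h)+(\Pi-\hat\Pi)\hat h$. By \eqref{eq_mp} and \eqref{eq_dPi}, $|h_j-\hat h_j|\leq C\Delta\omega_j$ for all $j$. Hence $|\kappa-\hat\kappa|\leq C\Delta\omega_i$, and
\[
|\varphi-\hat\varphi|=\varphi\hat\varphi\,(1+\tau)\bigl|\langle m,\kappa\rangle-\langle\hat m,\hat\kappa\rangle\bigr|\leq\frac{C\Delta\omega_i}{1+\tau}.
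\]
The formula for $\xi$ in \eqref{eq_mXi} now gives $|\xi-\hat\xi|\leq C\Delta\omega_i/(1+\tau)$. The two differential equations in \eqref{eq_mXi} then give
\[
\Delta(\tau)\leq1+C\int_0^\tau\frac{\Delta(t)}{(1+t)^2}\,\di t.
\]
By Gr\"onwall's lemma, $\Delta\leq C$. In particular, for the goals of player $o$,
\begin{equation}\label{eq_dxi}
|\theta-\hat\theta|+(1+\tau)|\xi-\hat\xi|\leq C\eta^r.
\end{equation}

\emph{Step 2: the propagator is local.} Fix $\tau\leq\tau'\leq T$. Let $(y_j)$ and $(\hat y_j)$ be bounded families in a Banach space which agree on $V_r$, and set
\[
x\defeq\Phi(\tau')y,\qquad\hat x\defeq\hat\Phi(\tau')\hat y,\qquad Y\defeq\sup_j\Bigl(\frac{\norm{y_j}}{D_j(\tau')}\vee\frac{\norm{\hat y_j}}{\hat D_j(\tau')}\Bigr).
\]
From $x=\Pi x+D^{-1}y$ we get $\norm{x_j},\norm{\hat x_j}\leq Y/(1-\gamma)$, as well as
\[
x-\hat x=\Pi(x-\hat x)+(\Pi-\hat\Pi)\hat x+\bigl(D^{-1}y-\hat D^{-1}\hat y\bigr).
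\]
By \eqref{eq_dPi}, the $i$-th components of the last two terms have norm at most $CY\omega_i$. So $\norm{x_i-\hat x_i}\leq CY\omega_i$ by \eqref{eq_mp}.

Let $\lambda\defeq(1+\tau)/(1+\tau')$. Since $K(\tau')x=y$, we have
\[
(K(\tau)x)_o=\lambda y_o+(1-\lambda)x_o+\sum_{a\in\call A_o}c_a\beta_a\,\ell_a\cdot x,\qquad
(\dot K(\tau)x)_o=\sum_{a\in\call A_o}c_a\theta_a(\tau)\,\ell_a\cdot x,
\]
where
\[
\beta\defeq f(\tau)-\lambda f(\tau')=-(1+\tau)\int_\tau^{\tau'}\frac{\xi(t)}{1+t}\,\di t .
\]
By \eqref{eq_bounds} and \eqref{eq_dxi}, $|\beta|\leq C$ and $|\beta-\hat\beta|\leq C\eta^r$. As $y_o=\hat y_o$, we conclude that
\begin{equation}\label{eq_prop}
\bigl\|\bigl(K(\tau)x-\hat K(\tau)\hat x\bigr)_o\bigr\|+\bigl\|\bigl(\dot K(\tau)x-\dot{\hat K}(\tau)\hat x\bigr)_o\bigr\|\leq CY\eta^r.
\end{equation}

\emph{Step 3: conclusion.} With $\tau=T-t$ and $\tau'=T-s$, Lemma~\ref{lem_red} gives
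\[
\Psi(t,s)=K(\tau)\Phi(\tau'),\qquad A(\tau)\Psi(t,s)=\dot K(\tau)\Phi(\tau').
\]
For (a), apply \eqref{eq_prop} to two copies of the same game, with $\hat y=0$ and any $y\in[-1,1]^V$ vanishing on $V_r$.

For (b), we use \eqref{eq_duh}. The initial term is estimated by \eqref{eq_prop} with $y_j=X_0^j\in L^2$, for which $Y\leq M$. The integrand of the stochastic integral is estimated by \eqref{eq_prop} with $y_j=\sigma^je_j\in\ell^2(V)$. In this case $Y\leq CM/(1+T-s)$ by \eqref{eq_bounds}, because frozen players have no noise. It\^o's isometry and $\int_0^T(1+T-s)^{-2}\,\di s\leq1$ give \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_run}]
The matrix $\call L$ with rows $\ell_i^\trn$ is symmetric, with spectrum in $\Sigma\defeq[1-\mu,1+\mu]$. Let $E_\lambda$ be its spectral projections. By transitivity, the probability measure $\nu(\{\lambda\})\defeq(E_\lambda)_{ii}$ does not depend on $i$. Consider the following ordinary differential equation for a symmetric $p\in C(\Sigma^2)$:
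\begin{equation}\label{eq_p}
\dot p(\lambda,\lambda')=q\lambda\lambda'-(a+a')p+aa',\qquad p|_{\tau=0}=c\lambda\lambda',
\end{equation}
where $a=a(\lambda)\defeq\int p(\lambda,\cdot)\,\di\nu$ and $a'\defeq a(\lambda')$. Set $P^i\defeq\sum_{\lambda,\lambda'}p(\lambda,\lambda')E_\lambda e_ie_i^\trn E_{\lambda'}$. Then $P^ie_i=a(\call L)e_i$, so $A=a(\call L)$ and \eqref{eq_p} implies \eqref{eq_ric}.

\emph{Step 1: real bounds.} The right-hand side of \eqref{eq_p} equals $q\lambda\lambda'-p^2+(p-a)(p-a')$. The numbers $a,a'$ lie between the minimum $p_-$ and the maximum $p_+$ of $p$. Thus, for almost every $\tau$, we have $\dot p_-\geq q(1-\mu)^2-p_-^2$. It follows that $p_-\geq0$, and then that $\dot p_+\leq4q-p_-p_+$. Hence the solution is global, and $0\leq p\leq4c+4q\tau$. If $\mu<1$, the two inequalities also give
\begin{equation}\label{eq_chi}
C^{-1}\chi\leq p\leq C\chi,\qquad\chi(\tau)\defeq\min\{1,c+\tau\}.
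\end{equation}

\emph{Step 2: complex bounds.} In \eqref{eq_p}, replace $\lambda$ with $\zeta\in\mathbb C$ and regard $a'$ as given. This is a differential equation for $p(\zeta,\cdot)\in C(\Sigma;\mathbb C)$, and its solution is holomorphic in $\zeta$ as long as it exists.

Let $\mu<1$. Take $\zeta=(1+\eps)\lambda$ with $\lambda\in\Sigma$ and $\eps\in\mathbb C$, and set
\[
y\defeq\frac{p(\zeta,\cdot)}{p(\lambda,\cdot)}-1,\qquad [y]\defeq\frac1{a(\lambda)}\int p(\lambda,\cdot)\,y\,\di\nu .
\]
Then $a(\zeta)=(1+[y])a(\lambda)$, and $y\to\eps$ uniformly as $\tau\downarrow0$, also when $c=0$. A direct computation gives
\[
\dot y+a[y]=\beta(\eps-y)+\frac{aa'}p\bigl([y]-y\bigr)-a[y]y,\qquad\beta\defeq\frac{q\lambda\lambda'}{p},
\]
where $p=p(\lambda,\lambda')$ and $a=a(\lambda)$. Let $\beta_\pm$ be the extrema of $\beta$ over $\lambda'$, and let $z$ be the diameter of $\{0\}\cup y(\Sigma)$.

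Adding the common velocity $a[y]$ to all points does not change $z$. After this, the point $0$ moves towards $[y]$, which lies in the convex hull of $y(\Sigma)$. The term $\frac{aa'}p([y]-y)$ moves the other points towards $[y]$ as well. Project onto the line through two points that realise the diameter. These motions do not increase their distance. The terms $-\beta y$ decrease it at rate at least $\beta_-z$, since $0$ projects between the two points. Therefore, almost everywhere,
\[
\dot z\leq-\beta_-z+2\beta_+|\eps|+az^2\leq\beta_-\bigl(-z+C_1|\eps|+C_1z^2\bigr),
\]
with $C_1\geq1$ provided by \eqref{eq_chi}. If $|\eps|<(2C_1)^{-2}$, then $z$ never reaches $(2C_1)^{-1}$. So the solution is global and $|[y]|\leq\frac12$.

We have shown that $a$ extends holomorphically to a neighbourhood of $\Sigma$ that depends only on $\mu,q,c$, and that $|a|\leq C$ and $\operatorname{Re}a\geq0$ there, for all $\tau$. If $\mu=1$, apply Gr\"onwall's lemma to $p(\zeta,\cdot)-p(\lambda,\cdot)$ instead. It gives $|a|\leq C$ on $[0,T]$, with the constant and the neighbourhood depending also on $T$.

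\emph{Step 3: decay.} The matrices $A$ and $\Psi(t,s)=\exp(-\int_{T-t}^{T-s}A)$ are of the form $g(\call L)$, with $g$ holomorphic and bounded by $C$ on a fixed neighbourhood of $\Sigma$. By Bernstein's theorem \cite[Theorem~8.2]{Tref}, such a function is within $C\eta^r$ on $\Sigma$ of a polynomial $g_r$ of degree less than $r$, where $\eta<1$ depends only on the neighbourhood. Since $g_r(\call L)_{oj}=0$ when $d_\Gamma(o,j)\geq r$, the claim follows from the spectral theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_agg}]
We use the following facts on the Fredholm determinant $\det(I+Z)$ of trace class operators \cite[Chapters~3 and~5]{Simon}. It is continuous and multiplicative, it is the product of the eigenvalues, and it vanishes exactly when $I+Z$ is not invertible. Along $C^1$ curves, its logarithmic derivative is $\tr((I+Z)^{-1}\dot Z)$. Finally, $\det(I+YZ)=\det(I+ZY)$ if $Y$ and $Z$ are Hilbert--Schmidt.

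\emph{Step 1: a local form of the equilibrium.} Write $\mathsf A(t)\defeq A(T-t)$, and let $\call Z_i\defeq L^2(0,T;\R^V)\times\R^V$. Define $O_i(t)\colon\R^V\to\call Z_i$ by
\[
O_i(t)x\defeq\bigl(\mathbf 1_{[t,T]}\sqrt{F^i}\,\Psi(\cdot,t)x,\ \sqrt{G^i}\,\Psi(T,t)x\bigr),
\]
and define $O^0_i(t)$ in the same way with $I$ in place of $\Psi$. The integral form of \eqref{eq_ric} is
\begin{equation}\label{eq_int}
P^i(T-t)=O_i(t)^*O_i(t)+\int_t^T\Psi(s,t)^\trn\mathsf A(s)^\trn e_ie_i^\trn\mathsf A(s)\Psi(s,t)\,\di s .
\end{equation}
Let $k_i\in C([0,T];\call Z_i)$ solve the linear Volterra equation
\begin{equation}\label{eq_volt}
k_i(t)=O_i(t)e_i+\int_t^T\bigl(\mathsf A(s)\Psi(s,t)\bigr)_{ii}\,k_i(s)\,\di s .
\end{equation}
By Picard iteration, the first component of $k_i(s)$ vanishes on $[0,s)$. Hence, for $t\leq s$,
\[
O_i(t)^*k_i(s)=\Psi(s,t)^\trn O_i(s)^*k_i(s).
\]
Apply $O_i(t)^*$ to \eqref{eq_volt}, and apply \eqref{eq_int} to $e_i$. We find that $O_i(t)^*k_i(t)$ and $\mathsf A(t)^\trn e_i$ solve the same linear Volterra equation, so they coincide. Thus
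\begin{equation}\label{eq_loc}
\langle k_i(s),O_i(t)x\rangle_{\call Z_i}=\bigl(\mathsf A(s)\Psi(s,t)x\bigr)^i\qquad(t\leq s).
\end{equation}
In other words, the control of player $i$ is a linear functional of the expected future paths of $i$ and its neighbours.

\emph{Step 2: a determinant identity.} Let $\call W_i(t)\defeq I+\int_t^Tk_i(s)\otimes k_i(s)\,\di s$. By \eqref{eq_loc}, equation \eqref{eq_volt} reads $k_i=\call W_iO_ie_i$. Therefore
\begin{equation}\label{eq_detW}
-\frac{\di}{\di t}\log\det\call W_i=\langle k_i,\call W_i^{-1}k_i\rangle_{\call Z_i}=\langle k_i,O_ie_i\rangle_{\call Z_i}=\mathsf A_{ii}.
\end{equation}
Let $\call Z\defeq\bigoplus_i\call Z_i$, $O\defeq(O_i)_i$ and $O^0\defeq(O^0_i)_i$. Define $k(t)\colon\call Z\to\R^V$ by $(k(t)z)^i\defeq\langle k_i(t),z_i\rangle_{\call Z_i}$, and set
\[
\call M(t)\defeq I+\int_t^TO^0(s)k(s)\,\di s .
\]
From $\Psi(t',t)=I-\int_t^{t'}\mathsf A(s)\Psi(s,t)\,\di s$ and \eqref{eq_loc} we get $\call M(t)O(t)=O^0(t)$. So, as long as $\call M$ is invertible,
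\begin{equation}\label{eq_detM}
-\frac{\di}{\di t}\log\det\call M=\tr(k\call M^{-1}O^0)=\tr(kO)=\tr\mathsf A .
\end{equation}
By continuity, $\det\call M$ never vanishes and \eqref{eq_detM} holds on $[0,T]$.

Let $\call U\defeq L^2(0,T;\R^V)$, and consider the Hilbert--Schmidt operators
\[
\call T\colon\call U\to\call Z,\quad\call Tu\defeq\int_0^TO^0(s)u(s)\,\di s,\qquad\quad\call K\colon\call Z\to\call U,\quad\call Kz\defeq k(\cdot)z .
\]
Then $\call M(0)=I+\call T\call K$ and $\bigoplus_i\call W_i(0)=I+\call K^*\call K$. Comparing \eqref{eq_detW} with \eqref{eq_detM}, we obtain
\begin{equation}\label{eq_det}
\det(I+\call K\call T)=\det(I+\call K\call K^*).
\end{equation}

\emph{Step 3: there are few small eigenvalues.} Since $\norm{O^0(s)}^2\leq\Lambda(1+T)$, we have $\norm{\call T}^2\leq L-1$ and $\norm{\call T}_{\mathrm{HS}}^2\leq LN$. Let $\call J\defeq(I+\call K\call K^*)^{-1/2}$. The map $(u,z)\mapsto\call J(u+\call Kz)$ has norm $1$, because its product with its adjoint is the identity of $\call U$. Hence $\call S\defeq\call J(I+\call K\call T)$ satisfies, by \eqref{eq_det},
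\[
\call S^*\call S\leq I+\call T^*\call T\leq L,\qquad\det(\call S^*\call S)=\det(I+\call K\call K^*)\geq1 .
\]
In particular, $\call S$ is invertible. Let $(\phi_n)$ be an orthonormal eigenbasis of $\call S^*\call S$, with eigenvalues $\lambda_n$. Then
\[
\sum_{\lambda_n<1}\log\frac1{\lambda_n}\leq\sum_{\lambda_n>1}\log\lambda_n\leq\sum_{\lambda_n>1}(\lambda_n-1)\leq\sum_n\norm{\call T\phi_n}^2\leq LN .
\]
So at most $\eps N$ eigenvalues are smaller than $L\delta=e^{-L/\eps}$. The operator $\call S\call S^*$ has the same eigenvalues. Let $\call U_0$ be the span of its eigenvectors with eigenvalue smaller than $L\delta$.

\emph{Step 4: local approximation.} For $x\in\R^V$, let $u\defeq-\mathsf A(\cdot)\Psi(\cdot,0)x$, so that $\Psi(t,0)x=x+\int_0^tu$. By \eqref{eq_loc}, $u=-\call KO(0)x=-\call K(O^0(0)x+\call Tu)$. That is,
\[
\call Su=b\defeq-\call J\call KO^0(0)x,\qquad\text{and}\qquad\norm b^2\leq\Lambda(1+T)|x|_2^2 .
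\]
Let $\call E\defeq\{x:b\perp\call U_0\}$, which has codimension at most $\eps N$. Define
\[
u_r\defeq L^{-1}\call S^*\sum_{n=0}^{r-1}(I-L^{-1}\call S\call S^*)^nb,\qquad\Psi^{(r)}(t)x\defeq x+\int_0^tu_r .
\]
The operators $\call K$ and $\call J$ act player by player, and $O_i^0$ only involves the coordinates in $\{i\}\cup\call N_i$. So $\call S$, $\call S^*$ and $x\mapsto b$ only couple players at $\bar d_\Gamma$-distance at most $1$, and $\Psi^{(r)}$ has range $2r$.

Finally, $u-u_r=\call S^{-1}(I-L^{-1}\call S\call S^*)^rb$. For $x\in\call E$, the spectral theorem gives
\[
\norm{u-u_r}\leq(L\delta)^{-1/2}(1-\delta)^r\norm b .
\]
Estimate \eqref{eq_agg} follows from the Cauchy--Schwarz inequality in time and from $\Lambda T(1+T)\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lat}]
Let $W$ be the transition matrix of the simple random walk on the torus. Then $\call L=I-\mu W$ has eigenvalues $\lambda(k)=1-\mu w(k)$, where $w(k)\defeq\frac1d\sum_l\cos k_l$ and $k\in(\frac{2\pi}n\Z/2\pi\Z)^d$. We look for a solution to \eqref{eq_red} with the same $f$ for all players. For $0\leq f<f^*\defeq1/(\mu-1)$ we have
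\begin{equation}\label{eq_green}
\Phi=\frac1{1+f}\sum_{l\geq0}\gamma_f^lW^l,\qquad\gamma_f\defeq\frac{\mu f}{1+f}<1,\qquad\rho=\rho_n(f)\defeq\frac1N\sum_k\frac{\lambda(k)}{1+f\lambda(k)} .
\end{equation}
The function $\rho_n$ decreases strictly from $1$ to $-\infty$ on $[0,f^*)$. System \eqref{eq_red} is solved by
\begin{equation}\label{eq_scal}
1+\Omega=\exp\int_0^f\rho_n,\qquad\dot f=\rho_n(f)\exp\int_0^f\rho_n .
\end{equation}
The solution $f_n(\tau)$ increases and stays below the zero of $\rho_n$, so it is global. By Lemma~\ref{lem_red}, $\Psi(T,0)$ is the matrix $\Phi$ at $f=f_n(T)$. Along the solution, $\Phi_{00}=1-f\rho_n(f)\leq1$. Since $\Phi$ is positive definite, with constant diagonal and non-negative entries, we get $0\leq\Phi_{ij}\leq1$. By \eqref{eq_green}, estimate \eqref{eq_latdec} holds with $\eta=\gamma_{f'}$ whenever $f_n(T)\leq f'<f^*$.

(a) Let $\pi_l$ be the probability that the walk on $\Z^d$ is at the origin at time $l$. Then $(W^l)_{00}\geq\pi_l$ and $\sum_l\pi_l=(1-\mathfrak p_d)^{-1}\in(1,\infty]$. Thus
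\[
\Phi_{00}\geq\frac1{1+f}\sum_l\gamma_f^l\pi_l\ \xrightarrow{\ f\uparrow f^*\ }\ \frac{\mu-1}{\mu(1-\mathfrak p_d)}>1 .
\]
So $\Phi_{00}>1$ at some $f'<f^*$ independent of $n$, and $f_n$ never reaches $f'$.

(b) Here $d\geq3$. Separating the term $k=0$, write
\[
\rho_n=\tilde\rho_n-(\mu-1)b_n,\qquad b_n(f)\defeq\frac1{N(1-(\mu-1)f)}=\frac1N\sum_j\Phi_{0j}.
\]
We have $1+f^*\lambda(k)=\mu f^*(1-w(k))$, and $1-w(k)\geq|k|^2/C$ on $[-\pi,\pi]^d$. By dominated convergence, the decreasing functions $\tilde\rho_n$ converge at every point of $[0,f^*]$ to the continuous function
\[
\rho_\infty(f)\defeq\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\lambda(k)}{1+f\lambda(k)}\,\di k .
\]
The mean of $(1-w)^{-1}$ is $(1-\mathfrak p_d)^{-1}$, which gives $\rho_\infty(f^*)=(\mu-1)b_*>0$. Define
\[
T_c\defeq\int_0^{f^*}\Bigl(\rho_\infty(f)\exp\int_0^f\rho_\infty\Bigr)^{-1}\di f .
\]
Note that $\rho_n\to\rho_\infty$ locally uniformly on $[0,f^*)$. If $T<T_c$, then by \eqref{eq_scal} $f_n(T)$ converges to a limit smaller than $f^*$. Hence $\sup_nf_n(T)<f^*$, and \eqref{eq_latdec} follows.

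Let $T>T_c$ and $\eps\in(0,b_*)$. For large $n$, define $f_n^\eps$ by $b_n(f^\eps_n)=b_*-\eps$. Then $f_n^\eps\to f^*$, and $\rho_n\geq(\mu-1)\eps/2$ on $[0,f_n^\eps]$ when $n$ is large. By dominated convergence, the time that $f_n$ takes to reach $f^\eps_n$ tends to $T_c$. Thus $f_n(T)\to f^*$ and $\liminf_nb_n(f_n(T))\geq b_*$.

On the other hand, $\rho_n(f_n(T))\geq0$ gives $(\mu-1)b_n(f_n(T))\leq\tilde\rho_n(f')$ for each $f'<f^*$ and all large $n$. Letting $n\to\infty$ and then $f'\uparrow f^*$, we obtain $\limsup_nb_n(f_n(T))\leq b_*$. The last assertion follows from $\Phi_{0j}\leq1$.
\end{proof}

\section{Three lemmas on the reduced system}\label{sec_lem}

The first lemma is algebraic, and it does not need $\mu\leq1$.

\begin{lem}\label{lem_red}
Let Assumptions~\ref{ass} hold, but with any $\mu>0$. Let $(f,\Omega)$ solve \eqref{eq_red} on $[0,T]$, with $K$ invertible. Then \eqref{eq_ric} has a solution on $[0,T]$, for which
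\[
A=\dot K\Phi,\qquad\Psi(t,s)=K(T-t)\Phi(T-s).
\]
\end{lem}

\begin{proof}
Let $g_i\defeq\sum_{a\in\call A_i}c_a\theta_a\ell_a=\dot K^\trn e_i$, and set
\[
H^i\defeq G^i+\int_0^\tau g_ig_i^\trn,\qquad P^i\defeq\Phi^\trn H^i\Phi .
\]
Since $H^i=G^i+\sum_{a,b}c_ac_b\Omega_{ab}\ell_a\ell_b^\trn$, we have $H^i\Phi e_i=\sum_ac_a(\rho+\Omega\rho)_a\ell_a=g_i$. Hence $P^ie_i=\Phi^\trn g_i$, that is, $A=\dot K\Phi$. Then $\dot\Phi=-\Phi A$, and
\[
\dot P^i=-A^\trn P^i-P^iA+\Phi^\trn g_ig_i^\trn\Phi ,
\]
which is \eqref{eq_ric}. These identities hold in the required norm, because $\Phi^\trn$ is bounded on $\ell^1(V)$. The formula for $\Psi$ follows from $\dot K=AK$.
\end{proof}

From now on Assumptions~\ref{ass} are in force. For bounded $f\geq0$, write $K=D(I-\Pi)$, where $D$ is diagonal and
\[
D_i\defeq1+\sum_{a\in\call A_i}c_af_a,\qquad\Pi_{ij}\defeq\frac1{D_i}\sum_{a\in\call A_i}c_af_aw_a^j,\qquad\text{so that}\quad\sum_j|\Pi_{ij}|\leq\mu\Bigl(1-\frac1{D_i}\Bigr).
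\]
Then $\norm\Pi_\infty<1$, so $K$ is invertible. The equation $x=\Pi x+D^{-1}y$ for $x=\Phi y$ shows that $\norm\Phi_\infty\leq1$.

Given a player $i$, let $h$ be the unique bounded vector with $h_i=1$ and $h_j=(\Pi h)_j$ for $j\neq i$. Then $|h_j|\leq\mu$ for $j\neq i$, whence
\[
\kappa_a\defeq\ell_a\cdot h\in[1-\mu^2,1+\mu^2]\qquad(a\in\call A_i).
\]
Since $Kh=(1+\langle f,\kappa\rangle)e_i$, we obtain
\begin{equation}\label{eq_phi}
\varphi\defeq\Phi_{ii}=\frac1{1+\langle f,\kappa\rangle},\qquad\rho=\varphi\kappa,\qquad\langle f,\rho\rangle=1-\varphi .
\end{equation}

\begin{lem}\label{lem_max}
System \eqref{eq_red} has a unique solution on $[0,\infty)$, and $1-\mu^2\leq\theta_a\leq1+\mu^2$. In particular, $\norm\Pi_\infty\leq\gamma$ on $[0,T]$.
\end{lem}

\begin{proof}
Consider the cone of bounded families $(f,\Omega)$ with non-negative entries, with the supremum norm. By \eqref{eq_phi}, the vector field has non-negative components on this cone. It is Lipschitz on bounded subsets, because $\Phi-\Phi'=\Phi(K'-K)\Phi'$. So Picard's iteration stays in the cone, and gives a unique maximal solution.

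The definition of $\theta$ can be written as
\[
\theta_a(\tau)=\varphi(\tau)\kappa_a(\tau)+\int_0^\tau\theta_a(t)\,\langle\theta(t),\rho(\tau)\rangle\,\di t .
\]
The kernel is non-negative, and its integral is $\langle f(\tau),\rho(\tau)\rangle=1-\varphi(\tau)$. So $\theta_a(\tau)$ is a convex combination of $\kappa_a(\tau)$, which has positive weight, and of the earlier values of $\theta_a$. At a maximum point of $\theta_a$ on an interval $[0,\tau_0]$ this forces $\theta_a\leq\kappa_a\leq1+\mu^2$. At a minimum point it forces $\theta_a\geq\kappa_a\geq1-\mu^2$. Hence $f\leq2\tau$ and $\Omega\leq4\tau$ entrywise, and the solution is global.
\end{proof}

The last lemma is the source of the uniformity in the horizon. It gives variables in which the vector field, and its Lipschitz constant, are integrable in time.

\begin{lem}\label{lem_long}
Let $m\defeq f/(1+\tau)$, $\xi\defeq\theta-m$ and $\Xi_{ab}\defeq\Omega_{ab}-(1+\tau)m_am_b$. Then
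\begin{equation}\label{eq_mXi}
\dot m=\frac\xi{1+\tau},\qquad\dot\Xi_{ab}=\xi_a\xi_b,\qquad\xi=\varphi\,(\kappa-m+\Xi\kappa).
\end{equation}
Moreover, for every player $i$ which is not frozen and all $\tau\leq T$,
\begin{equation}\label{eq_bounds}
\varphi+D_i^{-1}+|\xi|\leq\frac C{1+\tau},\qquad|m|+|\Xi|\leq C .
\end{equation}
In general $C$ depends only on $T$. Under \eqref{eq_U}, it can be taken to depend only on $\mu,\underline c,\bar c$.
\end{lem}

\begin{proof}
The first two identities follow by differentiation. The third one follows from $\Omega\rho=\Xi\rho+m\langle f,\rho\rangle$ and \eqref{eq_phi}. With a constant depending on $T$, the bounds \eqref{eq_bounds} are immediate from Lemma~\ref{lem_max}.

Assume \eqref{eq_U}. Since $f_a\geq(1-\mu^2)\tau$ and $\kappa_a\geq1-\mu^2$, the bounds on $\varphi$ and $D_i^{-1}$ hold, and $|m|\leq2$. By \eqref{eq_mXi}, it remains to bound $\Xi$.

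Let $S_{ab}\defeq\int_0^\tau\rho_a\rho_b$. Both $S$ and $\Omega$ act as symmetric operators for $\langle\cdot,\cdot\rangle$. The operator $R\defeq(I-S)(I+\Omega)$ satisfies $R(0)=I$ and $\dot Ry=\langle\theta,y\rangle(R-I)\rho$. So $R\equiv I$, and $(I-S)\theta=\rho$. It follows that the derivative of $(I-S)f$ is $\rho-\langle\rho,f\rangle\rho=\varphi\rho$, and that $\langle(I-S)f,\theta\rangle=\langle f,\rho\rangle$. We have thus shown that
\[
\theta(\tau)=\rho(\tau)+\int_0^\tau\varphi\,\langle\rho,\theta(\tau)\rangle\,\kappa\,\di t,\qquad\int_0^\tau\varphi\,\langle\rho,\theta(\tau)\rangle\,\di t=1-\varphi(\tau),
\]
where $\varphi,\rho,\kappa$ are evaluated at $t$ inside the integrals.

Fix $\tau$ and let $\eps\defeq(1+\tau)^{-1}$. The integrands are bounded by $C(1+t)^{-2}$. Hence, for every $\tau'\geq\tau$,
\begin{equation}\label{eq_perron}
\theta(\tau')=\int_0^\tau\varphi\,\langle\rho,\theta(\tau')\rangle\,\kappa\,\di t+O(\eps),\qquad\int_0^\tau\varphi\,\langle\rho,\theta(\tau')\rangle\,\di t=1+O(\eps).
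\end{equation}
Let $y\defeq\max_a\theta_a(\tau')/\theta_a(\tau)\leq C$, and let $v\defeq y\theta(\tau)-\theta(\tau')$. This vector is non-negative and has a zero entry. Set $Z\defeq\int_0^\tau\varphi\langle\rho,v\rangle\,\di t\geq0$. By \eqref{eq_perron},
\[
(1-\mu^2)Z-C\eps\leq v_a\leq2Z+C\eps\quad\forall\,a\in\call A_i,\qquad Z=y-1+O(\eps).
\]
The zero entry gives $Z\leq C\eps$, and then $|v|+|y-1|\leq C\eps$. Therefore
\[
|\theta(\tau')-\theta(\tau)|\leq\frac C{1+\tau}\qquad\forall\,\tau'\geq\tau .
\]
Finally,
\[
(1+\tau)|\xi(\tau)|=\Bigl|\theta(\tau)+\int_0^\tau\bigl(\theta(\tau)-\theta(t)\bigr)\,\di t\Bigr|\leq C\bigl(1+\log(1+\tau)\bigr).
\]
So $|\Xi|\leq\int_0^\infty|\xi|^2\leq C$, which concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~Benzi and G.~H.~Golub, \emph{Bounds for the entries of matrix functions with applications to preconditioning}, BIT \textbf{39} (1999), 417--438.

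\bibitem{BK} T.~H.~Berlin and M.~Kac, \emph{The spherical model of a ferromagnet}, Phys. Rev. \textbf{86} (1952), 821--835.

\bibitem{CFS} R.~Carmona, J.-P.~Fouque and L.-H.~Sun, \emph{Mean field games and systemic risk}, Commun. Math. Sci. \textbf{13} (2015), 911--933.

\bibitem{CJR} M.~Cirant, J.~Jackson and D.~F.~Redaelli, \emph{A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

\bibitem{CR24} M.~Cirant and D.~F.~Redaelli, \emph{Some remarks on linear-quadratic closed-loop games with many players}, Dyn. Games Appl.; arXiv:2401.06534.

\bibitem{CR26} M.~Cirant and D.~F.~Redaelli, \emph{On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157.

\bibitem{DMS} S.~Demko, W.~F.~Moss and P.~W.~Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984), 491--499.

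\bibitem{FFI} Y.~Feng, J.-P.~Fouque and T.~Ichiba, \emph{Linear-quadratic stochastic differential games on random directed networks}, arXiv:2011.04279.

\bibitem{HLZ} R.~Hu, J.~Long and H.~Zhou, \emph{Finite-agent stochastic differential games on large graphs: I. The linear-quadratic case}, arXiv:2406.09523.

\bibitem{LRW} D.~Lacker, K.~Ramanan and R.~Wu, \emph{Local weak convergence for sparse networks of interacting processes}, Ann. Appl. Probab. \textbf{33} (2023), 843--888.

\bibitem{LS} D.~Lacker and A.~Soret, \emph{A case study on stochastic games on large graphs in mean field and sparse regimes}, Math. Oper. Res. \textbf{47} (2022); arXiv:2005.14102.

\bibitem{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{NT} E.~Neuman and S.~Tuschmann, \emph{Stochastic games on large sparse graphs}, arXiv:2602.15557.

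\bibitem{R24} D.~F.~Redaelli, \emph{Short-time existence and uniqueness for some infinite-dimensional Nash systems}, arXiv:2411.18356.

\bibitem{R26} D.~F.~Redaelli, \emph{Long-time and large-population limits of displacement monotone linear-quadratic Nash systems}, arXiv:2609.31091.

\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, second edition, American Mathematical Society, 2005.

\bibitem{Tref} L.~N.~Trefethen, \emph{Approximation theory and approximation practice}, SIAM, 2013.

\end{thebibliography}

\end{document}
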